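\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sq}{\sigma_q}
\newcommand{\dq}{\delta_q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Hl}{H^{[\lambda]}}
\newcommand{\Ul}{U^{[\lambda]}}
\newcommand{\step}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}
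\sloppy
\title[$q$-deformation of the Stokes phenomenon]{$q$-deformation of the Stokes phenomenon of linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every linear differential system with meromorphic coefficients has a $q$-deformation whose Ramis-Sauloy-Zhang solutions converge, in almost every direction of summation, to the multisummed solutions, and whose $q$-Stokes matrices converge to all the Stokes matrices. Nothing is assumed on slopes, multiplicities, ramification or resonance. We also prove that convergence in all the directions close to the singular ones can be achieved if and only if the Stokes data satisfy an arithmetic condition. This condition always holds in rank two, and fails for an explicit system of rank three.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $q>1$ is real, and
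$$\sq f(z):=f(qz),\qquad \dq:=\frac{\sq-\Id}{q-1},\qquad \delta:=z\frac{d}{dz}.$$
A linear differential system $\delta\widetilde Y=A\widetilde Y$ is the limit, as $q\to1$, of many families of systems $\dq Y=B_qY$. At an irregular singular point, both kinds of systems have distinguished fundamental solutions, indexed by a direction of summation and related by Stokes matrices. We ask whether one family can be chosen so that these solutions and matrices converge to their differential counterparts.
\begin{center}$\ast\ast\ast$\end{center}

For non resonant Fuchsian systems, the convergence of the local solutions was proved by Sauloy \cite{S00}. For an irregular $q$-difference system with integral slopes, Ramis, Sauloy and Zhang \cite{RSZ,S04} constructed meromorphic fundamental solutions $\Ul$, characterized by their poles on the spiral $-\lambda q^{\Z}$. We call them \emph{RSZ solutions}. They are the analogues of the multisummed solutions $\Ut^d$ of a differential system, with $d=\arg\lambda$. The problem of their behaviour as $q\to1$ is raised in the introduction of \cite{S04}.

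Several cases have been treated by explicit formulas. Zhang \cite{Z02}, and later Lin, Ma and Xu \cite{LMX}, considered confluent hypergeometric equations. Lin, Tang and Xu \cite{LTX} obtained the convergence of canonical solutions and monodromy data for generic systems whose matrix is a polynomial of degree one. For wider classes of equations with polynomial coefficients, Di Vizio and Zhang \cite{DVZ} approximate Borel sums by convergent series, and Dreyfus \cite{D1} approximates multisums and Stokes matrices by means of another $q$-summation, whose $q$-Stokes matrices are not those of \cite{RSZ}.

The closest result to ours is the main theorem of Dreyfus \cite{D2}. It concerns equations whose slopes are integers of multiplicity one. For one well chosen direction, it provides a deformation whose RSZ solution converges, on a small sector, to one particular basis, obtained by variation of constants. The deformation depends on the direction, and Stokes matrices are not considered.
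\begin{center}$\ast\ast\ast$\end{center}

In \S\ref{sec1} and \S\ref{sec2} we recall the two local theories. We call a deformation \emph{tame} if $z^kB_q\to z^kA$ uniformly on a fixed disc centered at $0$, for some fixed $k$. In \S\ref{sec3} we build triangular $q$-difference systems whose $q$-Stokes matrices have prescribed limits. In \S\ref{sec4} we insert such a system into a given deformation, by an arbitrarily small perturbation. A first consequence is that the existence theorem of \cite{D2} needs no hypothesis on the equation or on the basis (Theorem~\ref{theoA}, and Remark~\ref{remscalar} for scalar equations).

\begin{theointro}
Every fundamental solution of a linear differential system with meromorphic coefficients is, on a whole slit disc, the limit of RSZ solutions of a tame deformation whose slopes are distinct integers.
\end{theointro}

Our main result is Theorem~\ref{theoB}, in which a single family serves for all the sectors.

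\begin{theointro}
Every linear differential system with meromorphic coefficients has a deformation such that, for all $d=\arg\lambda$ outside a set of Hausdorff dimension zero, $\Ul$ converges to $\Ut^d$, up to the order of the columns. The convergence holds on a sector containing $d$ and the nearest singular direction, and every Stokes matrix is a limit of $q$-Stokes matrices. If one discards arbitrarily small neighbourhoods of finitely many directions, the deformation can be taken tame, and as close as we wish to $\dq Y=AY$.
\end{theointro}

One would like to have the convergence in \emph{every} non singular direction. In \S\ref{sec5} we show that this is impossible in general, and we identify the obstruction (Theorem~\ref{theoC} and \S\ref{secex}).

\begin{theointro}
There is a deformation for which the above convergence holds in all the non singular directions close enough to the singular ones if and only if the Stokes data satisfy the arithmetic condition \eqref{eqcomp}. The deformation can then be taken tame. The condition always holds in rank two, and fails for the equation
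$$\delta\Big(\delta-\frac{3+2i}{z}\Big)\Big(\delta-\frac{5+3i}{z}\Big)\widetilde y=0.$$
\end{theointro}

Our positive results are existence theorems. The construction takes the Stokes matrices as input. Unlike that of \cite{D2}, it does not give closed formulas, and we do not claim that it is continuous in $q$. It uses the factorization method of Birkhoff \cite{Bi}, the theta quotients of \cite{S00}, and the construction of a system from a cocycle, as in \cite{RSZ,S04}. The idea of studying the poles of $\Ul$ with respect to $\lambda$, which we use in \S\ref{sec5}, is due to Ramis and Sauloy \cite{RS}.

\section{Local study of linear differential systems}\label{sec1}

We consider
\begin{equation}\label{eqdiff}
\delta\widetilde Y=A\widetilde Y,\qquad A\in \mathrm M_m\big(\C(\{z\})\big).
\end{equation}
After rescaling $z$, we assume that $A$ is holomorphic in a neighbourhood of $\{0<|z|\le1\}$. For an open interval $I$, let $\Sec(I)$ be the sector $\{|z|<1,\ \arg z\in I\}$ of the Riemann surface of the logarithm. If $I=]a,b[$, we put $I^\eta:=]a+\eta,b-\eta[$.

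\subsection{Multisummed solutions and Stokes matrices}

We use the following facts, see \cite{VdPS}, Chapters 3, 7 and 8. The system \eqref{eqdiff} has a formal fundamental solution $\widetilde Hz^Le^Q$. Here $\widetilde H\in\GL_m\big(\C((z^{1/p}))\big)$ for some $p\geq1$, the matrix $Q=\Diag(Q_j)$ has entries in $z^{-1/p}\C[z^{-1/p}]$, and $L$ is constant and commutes with $Q$. A direction is \emph{singular} if some $e^{Q_j-Q_k}$ with $Q_j\neq Q_k$ has maximal decay along it. The singular directions form a $2\pi$-periodic set, finite modulo $2\pi$.

In any other direction $d$, the multisum of $\widetilde H$ gives a fundamental solution $\Ut^d$, which we continue to $\Sec(\R)$. It is locally constant in $d$, and we write $\Ut^{d\pm}$ for its values on the two sides of a direction $d$. The Stokes matrix $(\Ut^{d-})^{-1}\Ut^{d+}$ differs from $\Id$ only at entries $(j,k)$ such that $e^{Q_j-Q_k}$ has maximal decay along $d$.

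A \emph{subdivision} is a strictly increasing real sequence $(b_\nu)_{\nu\in\Z}$ with $b_{\nu+n}=b_\nu+2\pi$ for some $n\geq2$. Its \emph{cells} are the intervals
$$\Big]\frac{b_{\nu-1}+b_\nu}{2},\frac{b_\nu+b_{\nu+1}}{2}\Big[,$$
which have length at most $\pi$. We fix a subdivision $(d_\nu)$ containing the singular directions, and equal to their set if there are any. Its cells are denoted by $I_\nu$. Given $\Pi_1,\dots,\Pi_n\in\GL_m(\C)$, we define $S_\nu$ by
\begin{equation}\label{eqS}
\Ut^{d_\nu+}\Pi_\nu=\Ut^{d_\nu-}\Pi_\nu S_\nu\quad(1\le\nu\le n),\qquad S_{\nu+n}=S_\nu .
\end{equation}
The relation ``$e^{Q_j-Q_k}$ decays along $d_\nu$'' is a strict partial order. Hence \emph{there are permutation matrices $\Pi_\nu$ such that all the $S_\nu$ are unipotent upper triangular}.

\subsection{Deformations}

All families are defined for $q$ close to $1$.

\begin{defi}
A \emph{$q$-deformation} of \eqref{eqdiff} is a family $\dq Y=B_qY$, where $B_q$ is holomorphic in a neighbourhood of $\{0<|z|\le1\}$, is meromorphic at $0$, and tends to $A$ uniformly on the compact subsets of $\{0<|z|\le1\}$. It is \emph{tame} if the order of the pole of $B_q$ at $0$ is bounded.
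\end{defi}

We write $\|\cdot\|$ for the supremum norm on the unit circle. For a tame deformation, the maximum principle gives $z^kB_q\to z^kA$ uniformly on the closed unit disc, for some $k$. The basic example is $B_q=A$.

\section{Local study of linear $q$-difference systems}\label{sec2}

\subsection{The solutions of Ramis, Sauloy and Zhang}\label{sec21}

We write $F[T]:=\sq(F)TF^{-1}$. Let $\mu=\Diag(\mu_j)$, where $\mu_1\le\dots\le\mu_m$ are integers. Let $\GG$ be the group of matrices $X$ such that $(X-\Id)_{jk}=0$ unless $\mu_j<\mu_k$. Let $J\in\GL_m(\C)$ be in Jordan form and commute with $\mu$, and let $c_1,\dots,c_m$ be its diagonal entries. A \emph{Birkhoff-Guenther matrix} is a matrix $T$ such that, with $D:=z^\mu J$,
$$(T-D)_{jk}\in\sum_{\mu_j\le s<\mu_k}\C z^s\qquad\text{for all }j,k.$$
Its slopes are the $-\mu_j$. We put
$$\Sigma_{jk}:=\big\{\lambda\in\C^*\ \big|\ c_j\lambda^{\mu_j}\in q^{\Z}c_k\lambda^{\mu_k}\big\},\qquad\Sigma:=\bigcup_{\mu_j<\mu_k}\Sigma_{jk}.$$

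\begin{theo}[\cite{RSZ}, \S3.3 and Theorem 6.1.2; \cite{S04}]\label{theoRSZ}
Every $\mathcal A\in\GL_m\big(\C(\{z\})\big)$ with integral slopes can be written $F[T]$, with $F\in\GL_m\big(\C(\{z\})\big)$ and $T$ a Birkhoff-Guenther matrix. For such a $T$, there is $\hat H\in\GG(\C[[z]])$ with $T=\hat H[D]$. For $\lambda\notin\Sigma$, there is a unique $\GG$-valued $\Hl$, meromorphic on $\C^*$, such that $T=\Hl[D]$ and such that the poles of $\Hl_{jk}$ lie on $-\lambda q^{\Z}$ and have order at most $\mu_k-\mu_j$.
\end{theo}

Let $\Lambda$ be an invertible meromorphic matrix on $\C^*$ with $\sq\Lambda=D\Lambda=\Lambda D$. The matrices
$$\Ul:=F\Hl\Lambda,\qquad\lambda\notin\Sigma,$$
are the \emph{RSZ solutions} of $\sq Y=\mathcal AY$, and the $(\Ul)^{-1}U^{[\lambda']}$ are its \emph{$q$-Stokes matrices}. We always take $F,T,\Lambda$ \emph{independent of $\lambda$}. For a system $\dq Y=BY$, these notions refer to $\mathcal A=\Id+(q-1)B$.

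We shall need the way in which $\Hl$ is computed. The function $\Theta_q(z):=\sum_{s\in\Z}q^{-s(s+1)/2}z^s$ has simple zeros, located on $-q^{\Z}$, and satisfies $\sq\Theta_q=z\Theta_q$. Put $\Theta:=\Theta_q(z/\lambda)$. Then $G:=\Theta^{-\mu}\Hl\Theta^{\mu}$ is the only $\GG$-valued solution, holomorphic on $\C^*$, of
\begin{equation}\label{eqG}
\sq(G)\lambda^\mu J=(\lambda^\mu J+T^\flat)G,\qquad T^\flat:=(\lambda/z)^{\mu}\Theta^{-\mu}(T-D)\Theta^{\mu}.
\end{equation}
The matrix $T^\flat$ is holomorphic in $(z,\lambda)\in(\C^*)^2$. The blocks of $G$ are found by increasing $\mu_k-\mu_j$, one Laurent coefficient at a time. The coefficient of $z^s$ requires the inversion of a linear map with eigenvalues $q^sc_k\lambda^{\mu_k}-c_j\lambda^{\mu_j}$. These inverses are bounded in $s$, locally uniformly in $\lambda\notin\Sigma$. Consequently $\lambda\mapsto\Hl(z_0)$ is holomorphic outside $\Sigma\cup(-z_0q^{\Z})$. By uniqueness, it is invariant under $\lambda\mapsto q\lambda$.

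\subsection{Gaussians and theta functions}

From now on,
$$h:=\log q,\qquad z=e^t,\qquad t=x+i\theta,$$
so that $\sq f(t)=f(t+h)$. We also put $\varpi f(t):=f(t+2\pi i)$. For $w\in\C$, let
$$\gamma_w(t):=\exp\frac{(t-w)^2}{2h},\qquad\vartheta_w:=\sum_{k\in\Z}\gamma_{w+2\pi ik}=\sqrt{\frac h{2\pi}}\;\Theta_q\big(q^{1/2}e^{-w}z\big).$$
The last equality is Poisson's formula. Both functions satisfy $\sq f=q^{1/2}e^{-w}zf$. Comparing the moduli of the terms of the series, we find that for $\eta>0$,
\begin{equation}\label{eqtheta}
\lim_{q\to1}\vartheta_w/\gamma_w=1\quad\text{uniformly for }|\mathrm{Im}(t-w)|\le\pi-\eta.
\end{equation}

A family of matrices $X$, meromorphic on $\C^*$, is of \emph{bounded type} if $X\prod_{s=1}^{\kappa}\Theta_q(z/a_s)$ is holomorphic on $\C^*$, for some $\kappa$ independent of $q$ and some $a_s\in\C^*$ that may depend on $q$. One can always take $1\le|a_s|<q$. Products of such families are of bounded type.

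\section{Triangular systems with prescribed $q$-Stokes matrices}\label{sec3}

No differential system appears in this section.

\begin{defi}
A \emph{model} is a family $(T,\Psi,\Lambda)$, indexed by $q$, such that:
\begin{itemize}
\item $T$ is a Birkhoff-Guenther matrix with $D=\Diag\big(e^{i\beta_j}q^{\mu_j/2}z^{\mu_j}\big)$, where the integers $\mu_j>0$ and the real numbers $\beta_j$ do not depend on $q$;
\item $\Psi$ and $\Lambda$ are invertible meromorphic matrices on $\C^*$ with $\sq\Psi=T\Psi$ and $\sq\Lambda=D\Lambda$;
\item $\Lambda$ is diagonal and $\Psi^{-1}$ is of bounded type.
\end{itemize}
\end{defi}

Let $(b_\nu)$ be a subdivision and let $(S_\nu)$ be an $n$-periodic sequence in $\GL_m(\C)$. Integers $\mu_1\le\dots\le\mu_m$ and real numbers $\beta_1,\dots,\beta_m$ are said to be \emph{compatible} with $(b_\nu,S_\nu)$ if, for all $\nu,j,k$,
\begin{equation}\label{eqcomp}
(S_\nu-\Id)_{jk}\neq0\quad\Longrightarrow\quad\mu_j<\mu_k\ \text{ and }\ \mu_jb_\nu+\beta_j\equiv\mu_kb_\nu+\beta_k\pmod{2\pi}.
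\end{equation}

\begin{propo}\label{propmodel}
Assume that $(\mu,\beta)$ is compatible with $(b_\nu,S_\nu)$, and let $\mathcal I_\nu$ be the cells of $(b_\nu)$. Let $(M_\nu)$ be an $n$-periodic sequence in $\GL_m(\C)$, and let $\eta>0$. There exist a model and a set $\mathcal Z\subset\R$, finite modulo $2\pi$ and containing the $b_\nu$ and the arguments of the points of $\Sigma$, such that for $d=\arg\lambda\in\mathcal I_\nu^\eta\setminus\mathcal Z$,
$$\lim_{q\to1}\Psi^{-1}\Hl\Lambda=\begin{cases}M_\nu&\text{if }d<b_\nu,\\ M_\nu S_\nu&\text{if }d>b_\nu.\end{cases}$$
The limit is uniform for $z$ in a compact subset of $\Sec(\mathcal I_\nu^\eta)$, $d$ in a compact subset of $\mathcal I_\nu^\eta\setminus\mathcal Z$, and $|\lambda|$ arbitrary. If the $\mu_j$ are distinct, so are the slopes of the model.
\end{propo}

\begin{proof}
We may assume that $2\eta\le b_{\nu+1}-b_\nu$ for all $\nu$. Condition \eqref{eqcomp} is preserved if we add the same integer to all the $\mu_j$, or multiply $(\mu,\beta)$ by a positive integer. So we may assume that the $\mu_j$ are positive multiples of an integer $N$, as large as needed in terms of $\eta$. In particular, we take $N\eta^2\geq\pi^2$. This defines $D=\Diag(D_j)$ and $\GG$. Let $\mathcal Z$ consist of the $b_\nu$ and of the $d$ such that $\mu_jd+\beta_j\equiv\mu_kd+\beta_k\pmod{2\pi}$ for some pair with $\mu_j<\mu_k$. It contains the arguments of the points of $\Sigma$.

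\step{Step 1: Construction of $T$.}

Let $\phi_{\nu,j}\in]-\pi,\pi]$ be congruent to $\mu_jb_\nu+\beta_j$ modulo $2\pi$. We define entire functions of $t$ by
$$E_\nu:=\Diag\Big(\gamma_{ib_\nu}^{\mu_j}\,e^{i\phi_{\nu,j}(t-ib_\nu)/h}\Big),\qquad g_\nu:=E_\nu S_\nu E_\nu^{-1}.$$
We have $\sq E_\nu=DE_\nu$ and $\varpi E_{\nu+n}=E_\nu$. Hence $g_\nu[D]=D$ and $\varpi g_{\nu+n}=g_\nu$. By \eqref{eqcomp}, $g_\nu$ is $\GG$-valued and
\begin{equation}\label{eqg}
(g_\nu)_{jk}=(S_\nu)_{jk}\,\gamma_{ib_\nu}^{\mu_j-\mu_k}.
\end{equation}
The operator $\varpi-\Id$ is surjective on entire functions, since $H^1(\C^*,\mathcal O)=0$. Solving for the entries by increasing $\mu_k-\mu_j$, we find an entire $\GG$-valued $K_0$ with $\varpi(K_0g_1\cdots g_n)=K_0$. Define $K_\nu$, for $\nu\in\Z$, by $K_\nu=K_{\nu-1}g_\nu$. Then $\varpi K_{\nu+n}=K_\nu$. The matrix $T:=K_\nu[D]$ does not depend on $\nu$. It is therefore invariant under $\varpi$, that is, holomorphic on $\C^*$.

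We now put $T$ in Birkhoff-Guenther form, as in \cite{S04}, \S2.2. Let $p:=\mu_k-\mu_j>0$. The elementary gauge transformation with entry $f\in\mathcal O(\C^*)$ in position $(j,k)$ adds $D_j(\mathcal L-\Id)f$ to $T_{jk}$, where $\mathcal L:=(D_k/D_j)\sq=cz^p\sq$. The other entries it changes have a larger difference of exponents. For $s\in\Z$, the monomial $\mathcal L^{-\lfloor s/p\rfloor}z^s$ has degree in $[0,p[$. It differs from $z^s$ by $(\mathcal L-\Id)f_s$, where $\pm f_s$ is a sum of intermediate iterates. The powers of $q$ produced by $\sq^{\pm1}$ in these iterates are at most $1$, so all these functions are $O(C^{|s|})$ on any given compact subset of $\C^*$. Summing against Laurent coefficients, we get
$$\mathcal O(\C^*)=(\mathcal L-\Id)\mathcal O(\C^*)+\C+\dots+\C z^{p-1}.$$
Thus, after multiplying all the $K_\nu$ on the left by one element of $\GG(\mathcal O(\C^*))$, we may assume that $T$ is a Birkhoff-Guenther matrix.

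\step{Step 2: Construction of $\Psi$ and $\Lambda$.}

The matrices $V_\nu:=K_{\nu-1}E_\nu$ satisfy $\sq V_\nu=TV_\nu$, $\varpi V_{\nu+n}=V_\nu$ and
$$V_{\nu+1}=V_\nu S_\nu R_\nu,\qquad R_\nu:=E_\nu^{-1}E_{\nu+1}.$$
Put $\theta_\nu:=(b_\nu+b_{\nu+1})/2$. The matrix $R_\nu$ is diagonal, and
$$\Big|h\log|(R_\nu)_{jj}|-\mu_j(b_{\nu+1}-b_\nu)(\theta-\theta_\nu)\Big|\le2\pi|\theta-\theta_\nu|+2\pi^2 .$$
Since $\mu_j(b_{\nu+1}-b_\nu)\geq2N\eta$, the following holds for $N$ large. The entries of $R_\nu$ when $\theta\le\theta_\nu-\eta$, and those of $R_\nu^{-1}$ when $\theta\geq\theta_\nu+\eta$, are bounded by $e^{-|\theta-\theta_\nu|/h}$. Therefore the series
$$\Psi:=\sum_{l\in\Z}V_lM_l^{-1},\qquad\Lambda:=\sum_{l\in\Z}E_l$$
converge locally uniformly in $t$. They are invariant under $\varpi$, and they solve $\sq\Psi=T\Psi$ and $\sq\Lambda=D\Lambda$. For $\theta\in\mathcal I_\nu^\eta$, the matrices $V_\nu^{-1}V_l$ and $E_\nu^{-1}E_l$ have norm at most $(Ce^{-\eta/h})^{|l-\nu|}$, with $C$ independent of $q$. Hence
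\begin{equation}\label{eqPsi}
V_\nu^{-1}\Psi\to M_\nu^{-1},\qquad E_\nu^{-1}\Lambda\to\Id,\qquad\text{uniformly for }\theta\in\mathcal I_\nu^\eta.
\end{equation}
In particular $\det\Psi$ and $\det\Lambda$ are not identically zero. The function $\det\Psi$ is holomorphic on $\C^*$ and solves $\sq f=\det(D)f$. By the argument principle, it has $\sum\mu_j$ zeros modulo $q^{\Z}$. So $\Psi^{-1}$ is of bounded type, and $(T,\Psi,\Lambda)$ is a model.

\step{Step 3: An equation for $\Hl$.}

Let $d=\arg\lambda\in\mathcal I_\nu^\eta\setminus\mathcal Z$ and $\rho:=|d-b_\nu|$. Define $r\in\{\nu-1,\nu\}$ and $l$ by $b_r<d<b_{r+1}$ and $b_l\le d+\pi<b_{l+1}$. Put
$$X:=K_r^{-1}\Hl,\qquad g_+:=g_{r+1}\cdots g_l,\qquad g_-:=g_{l-n+1}\cdots g_r.$$
The factors of $g_+$ correspond to the $b_s$ in $]d,d+\pi]$, and those of $g_-$ to the $b_s$ in $]d-\pi,d[$. We have $X[D]=D$ and $\Hl=K_lg_+^{-1}X=K_{l-n}g_-X$. Since $\varpi\Hl=\Hl$ and $\varpi K_l=K_{l-n}$, we obtain $\varpi X=\varpi(g_+)g_-X$.

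Choose $w$ with $\mathrm{Im}\,w=d$, $|\mathrm{Re}\,w|\le h$ and $q^{-1/2}e^w\in\lambda q^{\Z}$. Then $\vartheta_w$ vanishes on $-\lambda q^{\Z}$. Write $X^\flat:=\vartheta_w^{-\mu}X\vartheta_w^{\mu}$, and similarly for the $g_s$ and $g_\pm$. The condition on the poles of $\Hl$ shows that $X^\flat$ is entire. Moreover,
\begin{equation}\label{eqX}
\varpi X^\flat-X^\flat=(\Gamma-\Id)X^\flat,\qquad\Gamma:=\varpi(g_+^\flat)g_-^\flat .
\end{equation}

\step{Step 4: Estimates.}

The constants $C$ below are uniform in the sense of the statement. Let $\mu_j<\mu_k$. The operator $\sq$ multiplies the $(j,k)$ entries of $X^\flat$, $g_s^\flat$ and $\Gamma$ by the same constant. These entries thus have Fourier expansions
$$f=\sum_\alpha f_\alpha e^{\alpha t},\qquad h\alpha\in i(\beta_j-\beta_k)-(\mu_k-\mu_j)w+2\pi i\Z .$$
Put $\|f\|_\theta:=\sum_\alpha|f_\alpha e^{i\alpha\theta}|$. These norms are submultiplicative, and $\|\varpi f\|_{d-\pi}=\|f\|_{d+\pi}$. As $\mathrm{Re}\,\alpha$ is bounded, $|f(x+i\theta)|\le C\|f\|_\theta$ for bounded $x$. As $d$ stays away from $\mathcal Z$, we have $|\mathrm{Im}\,\alpha|\geq1/(Ch)$. So $|e^{2\pi i\alpha}|\notin[1/2,2]$ for $q$ close to $1$, and then $\max(1,|e^{2\pi i\alpha}|)\le2|e^{2\pi i\alpha}-1|$. This gives
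\begin{equation}\label{eqinv}
\|f\|_\theta\le2\|\varpi f-f\|_{d-\pi}\qquad\text{for }|\theta-d|\le\pi .
\end{equation}

Let $\psi(u):=\pi^2-(\pi-u)^2$. Each quotient $\gamma_{w+2\pi ik}/\gamma_{ib}$ is a single exponential in $t$. Summing their moduli at $t=i(d\pm\pi)$, we get
\begin{equation}\label{eqquot}
\|\vartheta_w/\gamma_{ib}\|_{d\pm\pi}\le Ce^{-\psi(|b-d|)/2h}\qquad\text{for $b$ between $d$ and $d\pm\pi$.}
\end{equation}
If $s\neq\nu$ and $g_s$ is a factor of $g_\pm$, then $\rho+2\eta\le|b_s-d|\le\pi$, so that $\psi(|b_s-d|)\geq\psi(\rho)+4\eta^2$. Define
$$\omega_{jk}:=e^{-(\mu_k-\mu_j)\psi(\rho)/2h}\times\begin{cases}1&\text{if }\phi_{\nu,j}=\phi_{\nu,k},\\ e^{-2\pi^2/h}&\text{otherwise.}\end{cases}$$
By \eqref{eqg} and \eqref{eqquot}, every factor $g_s$ of $g_\pm$ satisfies $\|(g_s^\flat)_{jk}\|_{d\pm\pi}\le C\omega_{jk}$. Here we use \eqref{eqcomp} when $s=\nu$, and $(\mu_k-\mu_j)\eta^2\geq\pi^2$ when $s\neq\nu$. Since $\omega_{jj'}\omega_{j'k}\le\omega_{jk}$, we deduce $\|\Gamma_{jk}\|_{d-\pi}\le C\omega_{jk}$. Then \eqref{eqX}, \eqref{eqinv} and an induction on $\mu_k-\mu_j$ give
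$$\|X^\flat_{jk}\|_\theta\le C\omega_{jk}\qquad\text{for }|\theta-d|\le\pi .$$

Let now $\theta\in\mathcal I_\nu^\eta$, so that $|\theta-d|\le\pi-2\eta$, and let $x$ be bounded. We have
$$(E_\nu^{-1}XE_\nu)_{jk}=X_{jk}^\flat\,(\gamma_{ib_\nu}/\vartheta_w)^{\mu_k-\mu_j}\,e^{i(\phi_{\nu,k}-\phi_{\nu,j})(t-ib_\nu)/h}.$$
The last factor is $1$ if $\phi_{\nu,j}=\phi_{\nu,k}$, and has modulus at most $e^{2\pi^2/h}$ otherwise. By \eqref{eqtheta},
$$|\gamma_{ib_\nu}/\vartheta_w|\le Ce^{((\theta-d)^2-(\theta-b_\nu)^2)/2h}\le Ce^{(2\rho|\theta-d|-\rho^2)/2h}\le Ce^{(\psi(\rho)-4\rho\eta)/2h}.$$
Therefore $E_\nu^{-1}XE_\nu=\Id+O(e^{-2\rho\eta/h})$. Finally,
$$\Psi^{-1}\Hl\Lambda=(V_\nu^{-1}\Psi)^{-1}\,(V_\nu^{-1}K_rE_\nu)\,(E_\nu^{-1}XE_\nu)\,(E_\nu^{-1}\Lambda).$$
The second factor is $\Id$ if $r=\nu-1$, and $S_\nu$ if $r=\nu$. We conclude with \eqref{eqPsi}.
\end{proof}

\section{$q$-deformation of solutions and of Stokes matrices}\label{sec4}

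In \S\ref{sec41} and \S\ref{sec42} we fix $\theta_0\in\R$, the slit disc $\Sec_0:=\Sec(]\theta_0,\theta_0+2\pi[)$, and a fundamental solution $\Ut$ of \eqref{eqdiff}.

\subsection{Confluence away from the origin}\label{sec41}

Every deformation has a fundamental solution that converges to $\Ut$. In general it is not an RSZ solution.

\begin{lem}\label{lemfloquet}
Let $B_q$ be a $q$-deformation of \eqref{eqdiff}, and let $w:=i(\theta_0+\pi)$. There is a fundamental solution $Y_q$, meromorphic on $\{0<|z|<1\}$, such that $\vartheta_wY_q$ is holomorphic on $\{1/3<|z|<2/3\}$ and $Y_q\to\Ut$ uniformly on the compact subsets of $\Sec_0$.
\end{lem}

\begin{proof}
Write $\Ut=Fz^L$, where $F$ is holomorphic and invertible on the punctured disc, and the eigenvalues of the constant matrix $L$ have real parts in $[0,1[$. With $\epsilon:=q-1$, we have
$$F^{-1}[\Id+\epsilon B_q]=\Id+\epsilon(L+E_q),$$
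where $E_q\to0$ locally uniformly. So $E_q\to0$ in the Banach algebra of Laurent series with norm $\sum_s|X_s|\max(3^{-s},(2/3)^s)$. We look for $X$ in this algebra, without constant term, and for a constant matrix $L'$, such that
\begin{equation}\label{eqfl}
\sq(\Id+X)(\Id+\epsilon L)=\big(\Id+\epsilon(L+E_q)\big)(\Id+X)(\Id-\epsilon L').
\end{equation}
Put $\mathcal T_s(Y):=\frac{q^s-1}{q-1}Y(\Id+\epsilon L)+YL-LY$. Then \eqref{eqfl} reads
$$\sum_{s\neq0}\mathcal T_s(X_s)z^s+(\Id+\epsilon L)L'=E_q(\Id+X)(\Id-\epsilon L')-(\Id+\epsilon L)XL'.$$
For $q$ close to $1$, the $\mathcal T_s$ with $s\neq0$ have uniformly bounded inverses. Indeed, for $|s|$ larger than a fixed $s_0$ the first term of $\mathcal T_s$ dominates. For each of the other values of $s$, $\mathcal T_s$ tends to the invertible map $s-\mathrm{ad}\,L$. The contraction principle now gives a solution $(X,L')$ that tends to $0$.

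Write $(\Id+\epsilon L)(\Id-\epsilon L')^{-1}=e^{hL_q}$ with $L_q\to L$. With $w_k:=w+2\pi ik$, put
$$\mathcal E:=\vartheta_w^{-1}\sum_{k\in\Z}\gamma_{w_k}\exp\big((t-w_k)L_q+hL_q^2/2\big).$$
This matrix is invariant under $\varpi$ and solves $\sq\mathcal E=e^{hL_q}\mathcal E$. As in \eqref{eqtheta}, it tends to $e^{(t-w)L}$ locally uniformly for $|\mathrm{Im}(t-w)|<\pi$. So $Y_q:=F(\Id+X)\mathcal Ee^{wL}$ has the required properties on the annulus.

The $q$-difference system extends $Y_q$ meromorphically to the punctured disc. The matrix $P:=\Ut^{-1}Y_q$ satisfies $\sq P=(\Id+o(h))P$ locally uniformly on $\Sec_0$. Any compact subset of $\Sec_0$ is reached from the middle of the annulus in $O(1/h)$ steps. Hence $P\to\Id$ uniformly on it.
\end{proof}

\subsection{Insertion of a model into a deformation}\label{sec42}

\begin{theo}\label{theoglue}
Let $B_q^0$ be a tame $q$-deformation of \eqref{eqdiff}, let $\varepsilon(q)>0$ be any function, and let $(T,\Psi,\Lambda)$ be a model. There is a tame $q$-deformation $B_q$ with $\|B_q-B_q^0\|\le\varepsilon(q)$ and with the following properties. Its slopes are those of $T$ shifted by a common integer, its set $\Sigma$ is that of $T$, and it has RSZ solutions
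$$\Ul=Y_q\,\Psi^{-1}\Hl\Lambda .$$
Here $\Hl$ is attached to $T$, and $Y_q$ is independent of $\lambda$ and tends to $\Ut$ uniformly on the compact subsets of $\Sec_0$.
\end{theo}

We use Birkhoff's factorization theorem, see \cite{CG}. If $\Phi$ is holomorphic and invertible near the circle $|z|=r$, then $\Phi=W^{-1}z^{\mathbf k}F_0$, where $W$ is holomorphic and invertible on $r\le|z|\le\infty$, $F_0$ is holomorphic and invertible on $|z|\le r$, and $\mathbf k=\Diag(k_j)$ with integers $k_1\geq\dots\geq k_m$. If $\Phi\to\Id$ uniformly on a fixed neighbourhood of the circle, then eventually $\mathbf k=0$, and both factors can be chosen to tend uniformly to $\Id$.

\begin{proof}
We may assume that $\varepsilon(q)\to0$.

\step{Step 1: Making the origin regular, up to a scalar factor.}

Fix an integer $k\geq1$ larger than the orders of the poles of all the $B_q^0$. Put
$$A^1:=\Id+(q-1)B_q^0+\xi z^{-k}\Id,\qquad\xi:=(q-1)\varepsilon(q)/2 .$$
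This defines a tame deformation, at distance $\varepsilon(q)/2$ from $B_q^0$. Let $Y^1$ be its solution given by Lemma~\ref{lemfloquet}. We have $A^1=\xi z^{-k}R$, where $R$ is holomorphic on the closed unit disc and $R(0)=\Id$. The product $G(z):=R(z/q)R(z/q^2)\cdots$ is holomorphic on this disc, with $G(0)=\Id$ and $\sq G=RG$. The function $y_0:=\Theta_q(\xi^{-1/k}z)^{-k}$ solves $\sq y_0=\xi z^{-k}y_0$. Therefore
$$P:=(y_0G)^{-1}Y^1$$
is invariant under $\sq$, and extends meromorphically to $\C^*$.

Since $\det A^1\to1$ on the unit circle, $\det R$ has $mk$ zeros in the disc. So $\det G$ has at most $mk$ zeros in the annulus $\{1/2\le|z|<q/2\}$. There, $Y^1$ has at most one simple pole and $y_0^{-1}$ has none. Hence $P$ is of bounded type.

\step{Step 2: A polynomial system of bounded degree.}

Choose $\tau=\prod_{s=1}^\kappa\Theta_q(z/a_s)$, with $\kappa$ independent of $q$ and $1\le|a_s|<q$, such that $\Phi:=\tau P\Psi^{-1}$ is holomorphic on $\C^*$. With $a:=\prod a_s$ and $T':=az^{-\kappa}T$, we have $\Phi[T']=\Id$. Factorize $\Phi=W^{-1}z^{\mathbf k}F_0$ on a circle of radius $r\in[1,q]$ that avoids the zeros of $\det\Phi$. Then $F_1:=z^{\mathbf k}F_0=W\Phi$ is holomorphic on $\C^*$ and meromorphic at $0$. Put
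$$C:=\sq(W)W^{-1}=F_1[T'].$$
By the first expression, $C$ is holomorphic and invertible for $|z|\geq r$, and $C(\infty)=\Id$. By the second, it is meromorphic at $0$, holomorphic for $0<|z|\le r$, and invertible for $0<|z|\le r/q$. So $C$ is a polynomial in $z^{-1}$, and the zeros of $\det C$ satisfy $q^{-1}<|z|<q$.

We claim that the degree of $C$ is bounded independently of $q$. We have $C=q^{\mathbf k}z^{\mathbf k}T_0z^{-\mathbf k}$, where $T_0:=F_0[T']$ has a pole of order at most $\kappa$ at $0$. It is thus enough to bound the $k_j$.

Call $l$ a \emph{cut} if $l=m$ or $k_l-k_{l+1}>\kappa$. If $l$ is a cut and $j\le l<j'$, then $C_{jj'}$ is a polynomial in $z^{-1}$ that vanishes at $0$, so it is zero. Hence $C$ and $T_0$ are block lower triangular. Let $C^{(l)}$ and $T_0^{(l)}$ be their upper left blocks of size $l$. By Theorem~\ref{theoRSZ}, $T_0=\hat G[az^{-\kappa}D]$ with $\hat G:=F_0\hat H\in\GL_m(\C[[z]])$. Some minor $g$ of size $l$ of the first $l$ rows of $\hat G$ satisfies $g(0)\neq0$. If $\mathcal J$ is its set of columns, then
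$$\det C^{(l)}=q^{k_1+\dots+k_l}\det T_0^{(l)}=q^{k_1+\dots+k_l}\,\frac{\sq g}{g}\prod_{j\in\mathcal J}az^{-\kappa}D_j .$$
So $\det C^{(l)}$ has degree at most $m\kappa$ in $z^{-1}$, and its leading coefficient has modulus $q^{k_1+\dots+k_l+O(1)}$. On the other hand, $\det C^{(l)}$ equals $1$ at infinity and divides $\det C$. Its leading coefficient is, up to sign, the product of its zeros, and has modulus $q^{O(1)}$. Thus $k_1+\dots+k_l=O(1)$ at every cut. Between two consecutive cuts, the $k_j$ differ by at most $m\kappa$. They are therefore all bounded, which proves the claim.

Multiplying $W$ and $F_1$ on the left by $W(\infty)^{-1}$ conjugates $C$ by a constant. So we may assume that $W(\infty)=\Id$.

\step{Step 3: Gluing at a small scale.}

Fix $q$, and choose $r_0\le\min(h,1/4)$ such that $G$ is invertible on $|z|\le2r_0$. For a positive integer $N$, put $W_N(z):=W(q^Nz)$ and $C_N(z):=C(q^Nz)$. As $N\to\infty$, $GW_N^{-1}G^{-1}$ tends to $\Id$ near the circle $|z|=r_0$. For $N$ large, we factorize it as $Z^{-1}X_0$, where $Z\to\Id$ uniformly on $|z|\geq r_0$. The matrix
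$$X:=X_0G=ZGW_N^{-1}$$
is holomorphic on the closed unit disc and invertible on $|z|\le r_0$. Define $B_q$ by
$$\Id+(q-1)B_q:=Z[A^1]=\xi z^{-k}X[C_N].$$
By the first expression, $B_q$ is holomorphic near $\{r_0\le|z|\le1\}$. By the second, it is holomorphic on $\{0<|z|\le r_0\}$, with a pole of order at most $k+\deg C$ at $0$. We choose $N=N(q)$ so large that $\|B_q-B_q^0\|\le\varepsilon(q)$ and that $|Z-\Id|\le h$ on $|z|\geq r_0$. Then $B_q$ is a tame deformation, and its fundamental solution $Y_q:=ZY^1$ tends to $\Ut$.

Let $y:=y_0/\tau$, so that $\sq y=\xi az^{-k-\kappa}y$. The matrix
$$F:=Y_q(y\Psi)^{-1}=ZG\Phi=XW_N\Phi=X\,C(q^{N-1}z)\cdots C(qz)C(z)\,F_1$$
is meromorphic at $0$, and $\Id+(q-1)B_q=F[\xi az^{-k-\kappa}T]$. Now $\xi az^{-k-\kappa}T$ is a Birkhoff-Guenther matrix with the same $\Sigma$ and the same $\Hl$ as $T$. Hence the matrices $F\Hl(y\Lambda)=Y_q\Psi^{-1}\Hl\Lambda$ are RSZ solutions.
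\end{proof}

\subsection{$q$-deformation of prescribed fundamental solutions}

The case $n=1$ of the next result is the first theorem of the introduction.

\begin{theo}\label{theoA}
Let $n\geq1$, let $\theta_0<\dots<\theta_n=\theta_0+2\pi$, and let $\Ut_1,\dots,\Ut_n$ be any fundamental solutions of \eqref{eqdiff}. Let $\varepsilon(q)>0$. There is a tame $q$-deformation with $\|B_q-A\|\le\varepsilon(q)$, with $m$ distinct integral slopes, and with RSZ solutions such that $\Ul\to\Ut_\nu$ uniformly on the compact subsets of $\Sec(]\theta_{\nu-1},\theta_\nu[)$, for $1\le\nu\le n$. These solutions do not depend on $\lambda$.
\end{theo}

\begin{proof}
Write $\Ut_\nu=\Ut M_\nu$. Let $w_\nu:=i(\theta_\nu+\pi)$ and $\ell_\nu:=w_\nu+h\,\delta(\vartheta_{w_\nu})/\vartheta_{w_\nu}$, so that $\sq\ell_\nu=\ell_\nu+h$. By \eqref{eqtheta}, on $\Sec_0$ the function $\ell_\nu$ tends to $t$ where $\theta>\theta_\nu$, and to $t+2\pi i$ where $\theta<\theta_\nu$. So
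$$P:=\frac1{2\pi i}\sum_{\nu=1}^n(\ell_\nu-\ell_{\nu-1})M_\nu$$
is invariant under $\sq$, is of bounded type, and tends to $M_\nu$ on the $\nu$-th sector. We apply Theorem~\ref{theoglue} to $B_q^0=A$ and to the model $T=D=\Diag(q^{j/2}z^j)$, $\Lambda=\Diag(\vartheta_0^j)$, $\Psi=\Lambda P^{-1}$. Here $\Hl=\Id$, so that $\Ul=Y_qP$.
\end{proof}

In this theorem the formal solutions converge, and the $q$-Stokes matrices are trivial. To recover the Stokes matrices, we need two RSZ solutions that converge to different limits on the same sector.

\subsection{Statement and proof of the main result}

Recall that $I_\nu$ is the cell containing $d_\nu$. We fix permutation matrices $\Pi_\nu$ such that the Stokes matrices $S_\nu$ of \eqref{eqS} are upper triangular. For $1\le\nu\le n$ and $d\in I_\nu\setminus\{d_\nu\}$, we consider the property
\begin{equation}\label{eqmain}
\lim_{q\to1}\Ul(z,q)=\Ut^d(z)\,\Pi_\nu\qquad\text{for }\arg\lambda=d .
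\end{equation}
We say that it \emph{holds on a sector} if $\Sigma$ avoids the ray $\arg\lambda=d$ for $q$ close to $1$, and if the limit is uniform for $\lambda$ on this ray and $z$ in any compact subset of the sector.

\begin{theo}\label{theoB}
Let \eqref{eqdiff} be any linear differential system with coefficients in $\C(\{z\})$.
\begin{enumerate}
\item Let $\eta>0$ and $\varepsilon(q)>0$. There is a tame $q$-deformation with $\|B_q-A\|\le\varepsilon(q)$, with $m$ distinct integral slopes, and with RSZ solutions such that \eqref{eqmain} holds on $\Sec(I_\nu^\eta)$, for every $\nu$ and all but finitely many $d\in I_\nu^\eta$ with $|d-d_\nu|>\eta$.
\item There is a $q$-deformation with $m$ distinct integral slopes, and with RSZ solutions such that \eqref{eqmain} holds on $\Sec(I_\nu)$, for every $\nu$ and all $d\in I_\nu$ outside a set of Hausdorff dimension zero.
\end{enumerate}
In both cases, if $\arg\lambda<d_\nu<\arg\lambda'$ are two such directions in $I_\nu$, then, on the same sector,
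$$\lim_{q\to1}\big(\Ul\big)^{-1}U^{[\lambda']}=S_\nu .$$
\end{theo}

\begin{proof}
(1) Choose a subdivision with $b_\nu\in\pi\Q$ and $|b_\nu-d_\nu|<\eta/2$. Let $N_0\geq1$ be an integer such that all the $N_0b_\nu$ belong to $2\pi\Z$. Since the $S_\nu$ are unipotent upper triangular, $\mu_j:=N_0j$ and $\beta_j:=0$ are compatible with $(b_\nu,S_\nu)$. Take $\theta_0:=(d_0+d_1)/2$, so that $\Sec_0$ contains $\Sec(I_1),\dots,\Sec(I_n)$. For $1\le\nu\le n$, define $M_\nu$ by $\Ut M_\nu=\Ut^{d_\nu-}\Pi_\nu$.

We apply Proposition~\ref{propmodel} with $\eta/2$, and then Theorem~\ref{theoglue} with $B_q^0=A$. We have $I_\nu^\eta\subset\mathcal I_\nu^{\eta/2}$, and $d-b_\nu$ has the sign of $d-d_\nu$ when $|d-d_\nu|>\eta$. So, for $d\notin\mathcal Z$, the limit of $\Ul$ is $\Ut M_\nu=\Ut^{d_\nu-}\Pi_\nu$ if $d<d_\nu$, and $\Ut M_\nu S_\nu=\Ut^{d_\nu+}\Pi_\nu$ if $d>d_\nu$. Note that it is locally uniform in $d$.

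(2) For each integer $s\geq2$, consider the family given by (1) with $\eta=1/s$, and its set $\mathcal Z_s$. Cover $\mathcal Z_s\cap[\theta_0,\theta_0+2\pi]$ by finitely many open intervals whose lengths $\ell$ satisfy $\sum\ell^{1/s}<2^{-s}$, and let $O_s$ be their union. Choose $q_s$ decreasing to $1$ such that, for $1<q\le q_s$, the $s$-th family satisfies:
\begin{itemize}
\item $|B_q-A|<1/s$ for $1/s\le|z|\le1$;
\item $|\Ul-\Ut^d\Pi_\nu|<1/s$ whenever $1/s\le|z|\le1-1/s$, both $\arg z$ and $d=\arg\lambda$ lie in $I_\nu^{2/s}$, $|d-d_\nu|\geq2/s$ and $d\notin O_s$.
\end{itemize}
We use the $s$-th family for $q_{s+1}<q\le q_s$. This gives a $q$-deformation. Property \eqref{eqmain} holds on $\Sec(I_\nu)$ for every $d\in I_\nu\setminus\{d_\nu\}$ that belongs to only finitely many $O_s$. The remaining directions form a set of Hausdorff dimension zero.

The last assertion follows from \eqref{eqS} and \eqref{eqmain}.
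\end{proof}

\begin{rem}
In general, the sectors $\Sec(I_\nu)$ cannot be made to overlap. When the slopes are distinct, the first column of $\Ul$ does not depend on $\lambda$. In rank two, if $S_\nu$ and $S_{\nu+1}$ are both non trivial, its limits on $\Sec(I_\nu)$ and $\Sec(I_{\nu+1})$ are the two different columns of $\Ut^{d_\nu+}$.

The perturbation cannot be omitted either. If $A$ has a pole with invertible leading coefficient, then $\dq Y=AY$ has a single slope, and all its $q$-Stokes matrices are trivial.
\end{rem}

\begin{rem}\label{remscalar}
The theorem of \cite{D2} is stated for scalar equations. Let $A$ be the companion matrix of a monic operator $\widetilde\Delta$ in $\delta$, and let $B_q$ be one of our deformations. Define rows by $v_0:=(1,0,\dots,0)$ and $v_{j+1}:=\dq v_j+\sq(v_j)B_q$. For a solution $Y$ with first entry $y$, we have $\dq^jy=v_jY$. The matrix $\mathcal V$ with rows $v_0,\dots,v_{m-1}$ is meromorphic at $0$ and tends to $\Id$ locally uniformly on the punctured disc. Likewise, $v_m$ tends to the last row of $A$. So $\mathcal V$ transforms our system into the companion system of a scalar operator $\Delta_q$ over $\C(\{z\})$, whose coefficients tend to those of $\widetilde\Delta$ locally uniformly on the punctured disc. Its RSZ solutions $\mathcal V\Ul$ have the limits given by Theorems~\ref{theoA} and~\ref{theoB}.
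\end{rem}

\section{Confluence near the singular directions}\label{sec5}

\subsection{A criterion}

In this section the $\Pi_\nu\in\GL_m(\C)$ are arbitrary, and the $S_\nu$ are defined by \eqref{eqS}.

\begin{theo}\label{theoC}
The following assertions are equivalent.
\begin{enumerate}
\item There exists a pair $(\mu,\beta)$ compatible with $(d_\nu,S_\nu)$, in the sense of \eqref{eqcomp}.
\item For every $\eta>0$, there is a tame $q$-deformation with integral slopes, and with RSZ solutions such that \eqref{eqmain} holds on $\Sec(I_\nu^\eta)$, for every $\nu$ and all but finitely many $d\in I_\nu^\eta$.
\item There is a family of $q$-difference systems with integral slopes, meromorphic on the unit disc, and with RSZ solutions having the following property. For every $\nu$, there is a non empty open set $\Omega_\nu\subset\Sec(I_\nu)$ on which \eqref{eqmain} holds pointwise, for all $\lambda$ outside a meagre set with $\arg\lambda$ close enough to $d_\nu$.
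\end{enumerate}
\end{theo}

In (3), the slopes are not assumed to be bounded, and the limit is taken over the $q$ such that $\lambda\notin\Sigma$. We first prove a lemma for fixed $q$: unless the system splits, a large gap between two slopes produces poles in $\lambda$ in every sector. The coefficients of the powers of $\Theta_q$, which occur in the proof, are studied for complex $q$ in \cite{SZ}.

\begin{lem}\label{lemgap}
Let $T$ be a Birkhoff-Guenther matrix, and let $z_0\in\C^*$. Let $V\subset\C^*$ be an unbounded open sector of opening $\alpha$, not containing $-z_0$. Assume that $\lambda\mapsto\Hl(z_0)$ extends holomorphically to $V$. If $\mu_{l+1}-\mu_l>2\pi/\alpha$, then $T_{jk}=0$ for all $j\le l<k$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemgap}]
Cut the matrices into blocks according to the values of the $\mu_j$. Assume that $T$ has a non zero block $T_*$ with exponents $\mu'\le\mu_l<\mu''$, and choose it with $p:=\mu''-\mu'$ minimal. By induction and uniqueness in \eqref{eqG}, the blocks of $\Hl$ across the gap with a smaller difference of exponents vanish. So the block $f$ of $\Hl$ in the position of $T_*$ solves
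$$z^{\mu''}\sq(f)J''-z^{\mu'}J'f=T_*,$$
where $J',J''$ are the corresponding blocks of $J$. We rewrite this as $z^p\mathcal B(\sq f)-f=u$, where $\mathcal B$ is a constant invertible linear map and $u\neq0$ is a polynomial of degree less than $p$.

By the computation of its Laurent coefficients, $f$ takes its values in the smallest $\mathcal B$-stable space containing the coefficients of $u$. Take a linear form on this space which is an eigenvector of the transpose of $\mathcal B$. By minimality of the space, it does not annihilate $u$. Applying it, we reduce to a scalar equation
$$cz^p\sq f-f=\sum_{r=0}^{p-1}u_rz^r\neq0 .$$
Write $\Theta_q^p=\sum_s\tau_sz^s$. Then
$$\Theta_q(z_0/\lambda)^pf(z_0)=\sum_{s\in\Z}\frac{z_0^s}{cq^s\lambda^p-1}\sum_{r=0}^{p-1}u_r\tau_{s-r}\lambda^{r-s}.$$
Since $\alpha>2\pi/p$, the sector $V$ contains a point $\lambda_0$ with $c\lambda_0^p=1$. At the point $\lambda_0q^{-s/p}\in V$, only the term of index $s$ can be singular. Hence
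\begin{equation}\label{eqres}
\sum_{r=0}^{p-1}u_r\lambda_0^rq^{-sr/p}\tau_{s-r}=0\qquad\text{for all }s\in\Z .
\end{equation}

For $v\in\Z^p$, let $v'$ be its orthogonal projection on the hyperplane $\sum v_j=0$. Expanding $\Theta_q^p$, we find
$$\tau_s=q^{-s/2-s^2/2p}e(s),\qquad e(s):=\sum_{v_1+\dots+v_p=s}q^{-|v'|^2/2},$$
and $e$ is $p$-periodic. So \eqref{eqres} says that the convolution on $\Z/p\Z$ of $e$ with the non zero sequence $(u_r\lambda_0^rq^{r/2-r^2/2p})_{0\le r<p}$ vanishes. Each Fourier coefficient of $e$ has the form $\sum\chi(v')q^{-|v'|^2/2}$, where the sum is over the projection of $\Z^p$ and $\chi$ is a unitary character of this lattice. By Poisson's formula, this is a sum of positive Gaussian terms, so it is not zero. Convolution with $e$ is therefore injective, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoC}]
To see that (1) implies (2), we follow the proof of Theorem~\ref{theoB}~(1), with $b_\nu=d_\nu$ and the given pair $(\mu,\beta)$. Taking $\eta$ small, we see that (2) implies (3).

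Assume (3), and fix a sequence $q_s\to1$. For a given $\nu$, choose $z_0\in\Omega_\nu$ at which $F$ and $\Lambda$ are finite and invertible for all $s$. This excludes only countably many points, since $F$ is meromorphic on the unit disc by its functional equation. Let $V$ be a thin unbounded sector around $d_\nu$, not containing $-z_0$, and put $f_s(\lambda):=\Ul(z_0,q_s)$.

\step{Step 1: Uniform convergence on subsectors.}

We claim that every open subsector $V'$ of $V$, lying on one side of $d_\nu$, contains an open subsector on which, for $s$ large, the $f_s$ are holomorphic and converge uniformly to $\Ut^{d_\nu\pm}(z_0)\Pi_\nu$.

The union of the sets $\Sigma$ attached to the $q_s$ is countable. So $\sup_s|f_s(\lambda)|$ is finite for all $\lambda\in V'$ outside a meagre set. By Baire's theorem, this supremum is bounded on a dense subset of some disc contained in $V'$. By continuity, the $f_s$ are uniformly bounded on this disc, and their singularities there are removable. By Vitali's theorem, they converge locally uniformly on it. The claim follows from $f_s(q_s\lambda)=f_s(\lambda)$.

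\step{Step 2: Definition of $(\mu,\beta)$.}

By Step 1, Lemma~\ref{lemgap} applies for large $s$, with some $\alpha$ independent of $s$. Cut $\{1,\dots,m\}$ into \emph{clusters} at the gaps $\mu_{l+1}-\mu_l>2\pi/\alpha$. Then $T$, and hence $\Hl$, is block diagonal with respect to the clusters. Inside a cluster, the differences $\mu_k-\mu_j$ are bounded.

After extracting a subsequence, we may assume that the clusters and these differences do not depend on $s$, and that each $c_j/|c_j|$ tends to some $e^{i\beta_j}$. The group $\GG$ is then independent of $s$. We shall prove \eqref{eqcomp} for these $\beta_j$ and for the exponents $\mu_j$ of any one term of the subsequence.

Since $\Lambda$ commutes with $D$, we have $\Lambda_{jk}=0$ unless $(\mu_j,c_j)=(\mu_k,c_k)$. So the $q$-Stokes matrices take their values in $\GG$, and so does their limit $S_\nu$. This is the first half of \eqref{eqcomp}.

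\step{Step 3: The congruences.}

Fix $\nu$. Write $j\sim k$ if $j$ and $k$ are in the same cluster and $(\mu_k-\mu_j)d_\nu+\beta_k-\beta_j\in2\pi\Z$. This is an equivalence relation. For $s$ large, $D$ and $\Lambda$ are block diagonal with respect to its classes. After shrinking $V$, for $s$ large, $V$ meets no $\Sigma_{jk}$ such that $j,k$ are in the same cluster, $\mu_j<\mu_k$ and $j\not\sim k$.

In each cluster, we may therefore solve
$$\sq(G')(\lambda^\mu J+T'')=(\lambda^\mu J+T^\flat)G'$$
by increasing $\mu_k-\mu_j$, with $G'$ and $\Id+T''$ in $\GG$, in the following way. If $j\not\sim k$, we put $T''_{jk}=0$ and solve for $G'_{jk}$ as in \S\ref{sec21}. If $j\sim k$ and $j\neq k$, we put $G'_{jk}=0$, and the equation defines $T''_{jk}$. The resulting matrix $G'$ is holomorphic in $(z,\lambda)\in\C^*\times V$.

Let $G$ be as in \eqref{eqG}. Then $G'^{-1}G$ solves \eqref{eqG} with $T''$ in place of $T^\flat$. By uniqueness, it is block diagonal with respect to the classes, with unipotent blocks. So, for every class $\mathcal C$, the exterior product of the columns indexed by $\mathcal C$ is the same for $G$ and for $G'$. It follows that the exterior product $\varphi_s(\lambda)$ of the corresponding columns of $f_s(\lambda)$ extends holomorphically to the whole of $V$.

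Since $\varphi_s(q_s\lambda)=\varphi_s(\lambda)$, Cauchy's theorem shows that
$$\frac1{\log q_s}\int_0^{\log q_s}\varphi_s(e^{x+id})\,dx$$
does not depend on the direction $d$ of $V$. By Step 1, we may let $s\to\infty$ along a ray on each side of $d_\nu$. We find that the columns indexed by $\mathcal C$ have the same exterior product in $\Ut^{d_\nu-}(z_0)\Pi_\nu$ and in $\Ut^{d_\nu-}(z_0)\Pi_\nu S_\nu$. So $S_\nu$ preserves the coordinate subspace attached to $\mathcal C$. This holds for every class, which means that $(S_\nu)_{jk}=0$ unless $j\sim k$. This is the second half of \eqref{eqcomp}.
\end{proof}

\begin{rem}
Assume that the $d_\nu$ are all congruent modulo $\pi\Q$, and choose the $\Pi_\nu$ as in Theorem~\ref{theoB}. Then $\mu_j=N_0j$ and $\beta_j=-N_0jd_0$ satisfy \eqref{eqcomp} for a suitable $N_0$. This applies to every system of rank two, since its singular directions come from the single pair $\pm(Q_1-Q_2)$.

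In the other direction, \eqref{eqcomp} implies that the directions with a non trivial Stokes matrix span a $\Q$-subspace of $\R/\pi\Q$ of dimension at most $m-1$. Indeed, they lie in the span of the $\beta_j-\beta_1$.
\end{rem}

\subsection{An example}\label{secex}

Let $a:=2+i$ and $b:=3+2i$. The equation given in the introduction corresponds to
$$A=\begin{pmatrix}(a+b)/z&1&0\\0&b/z&1\\0&0&0\end{pmatrix}.$$
There is a formal fundamental solution $\widetilde H\,\Diag(e^{-(a+b)/z},e^{-b/z},1)$, where $\widetilde H$ is unipotent upper triangular and
$$(z\delta-a)\widetilde H_{12}=z,\qquad(z\delta-b)\widetilde H_{23}=z,\qquad(z\delta-a-b)\widetilde H_{13}=z\widetilde H_{23}.$$
Under the Borel transformation $z^{s+1}\mapsto\zeta^s/s!$, these three series become
$$\frac1{\zeta-a},\qquad\frac1{\zeta-b},\qquad\frac{\log(1-\zeta/b)}{\zeta-a-b}.$$
They have non zero residues at $a$, $b$ and $a+b$ respectively. So the Stokes matrices in the directions $\arg a$, $\arg b$ and $\arg(a+b)$ are not trivial.

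These three directions are linearly independent in $\R/\pi\Q$. Indeed, a relation would give integers $n_1,n_2,n_3$, not all zero, such that $a^{n_1}b^{n_2}(a+b)^{n_3}$ is real. But $a+b=(1+i)(4-i)$, and the Gaussian primes $2+i$, $3+2i$, $4-i$ and their conjugates are pairwise non associated. This contradicts unique factorization in $\Z[i]$.

Since $m-1=2$, condition \eqref{eqcomp} fails for every choice of the $\Pi_\nu$. By Theorem~\ref{theoC}, for this system no deformation can make the exceptional set of Theorem~\ref{theoB}~(2) finite, countable, or even meagre.

\end{document}
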